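\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumerate}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\textsf{MMS}}
\newcommand{\WMMS}{\textsf{WMMS}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\E}{\mathbb{E}}

\title{Weighted Maximin Shares for Indivisible Chores:\\ A Factor of $10/3$ and an Asymptotically Tight Factor of $e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well weighted maximin shares (\WMMS) can be approximated when indivisible chores are assigned to agents with additive costs and arbitrary entitlements. Seddighin and Seddighin obtained a factor of $\tfrac{54}{5}$. Nguyen, Elbassioni, and Rothe recently showed that the optimal factor lies between $e$ and $4.12424$. We prove that every instance admits a $\tfrac{10}{3}$-\WMMS\ assignment. It is found by a greedy algorithm that visits the chores in a staggered order and runs in almost linear time, with no further loss in the factor.

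We also match the lower bound up to a constant number of chores. For every $\epsilon>0$, all but $O(\epsilon^{-11})$ chores can be assigned within a factor of $e+\epsilon$. Consequently, a complete $(e+\epsilon)$-\WMMS\ assignment exists whenever sufficiently many agents have at least half of the largest entitlement. The constant $e$ is optimal in both statements.
\end{abstract}

\section{Introduction}
Suppose that a set of indivisible chores must be divided among agents who are expected to carry different shares of the work. A proportional division need not exist, so a fairness benchmark has to take indivisibility into account. For equal entitlements, the standard benchmark is the maximin share (\MMS) of Budish~\cite{budish}. Farhadi \textit{et al.}~\cite{farhadi} extended it to unequal entitlements for goods, and Aziz, Chan, and Li~\cite{acl} did so for chores.

Let $N=\{a_1,\ldots,a_n\}$ be the agents and $M=\{b_1,\ldots,b_m\}$ the chores. Agent $a_i$ has an additive cost function $V_i$ and an entitlement $\w_i>0$. Her weighted maximin share is
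\[
\WMMS_i=\min_{\langle A_1,\ldots,A_n\rangle\in\Pi_n(M)}\ \max_{a_j\in N}\ V_i(A_j)\frac{\w_i}{\w_j},
\]
where $\Pi_n(M)$ consists of the ordered partitions of $M$ into $n$ possibly empty bundles. An assignment $\langle A_1,\ldots,A_n\rangle\in\Pi_n(M)$ is $\alpha$-\WMMS\ if $V_i(A_i)\le\alpha\cdot\WMMS_i$ for every $i$. The question is how small an $\alpha$ can be guaranteed in all instances.

Wang, Li, and Lu~\cite{wll} gave a factor of $O(\log n)$. Constant factors were then found independently by Li, Wang, and Xing~\cite{lwx}, who proved an upper bound of $12$ and a lower bound of $2$, and by Seddighin and Seddighin~\cite{ss}, whose layered moving knife algorithm achieves $\tfrac{54}{5}$. The strongest previous bounds are due to Nguyen, Elbassioni, and Rothe~\cite{ner}. They obtained a factor of $4.12424$ by rounding a linear program, and they raised the lower bound to $e\approx2.718$. Our first result improves the upper bound and the running time together; see Table~\ref{tab:results}.

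\begin{table}[t]
\centering\small
\begin{tabular}{lcccc}
\toprule
& Lower bound & Existential & Polytime & Almost linear time\\
\midrule
Li, Wang, and Xing~\cite{lwx} & $2$ & $12$ & $24+\epsilon$ & --\\
Seddighin and Seddighin~\cite{ss} & -- & $10.8$ & $10.8+\epsilon$ & $21.6(1+\epsilon)$\\
Nguyen, Elbassioni, and Rothe~\cite{ner} & $e$ & $4.12424$ & $4.12424$ & --\\
\midrule
This work & -- & $10/3$ & $10/3$ & $10/3$\\
This work, all but $O_\epsilon(1)$ chores & $e$ & $e+\epsilon$ & -- & --\\
\bottomrule
\end{tabular}
\caption{Approximation factors for an arbitrary number of agents.}
\label{tab:results}
\end{table}

\medskip
\noindent\textbf{Theorems~\ref{thm:main} and~\ref{thm:time}} [restated]. \textit{Every instance admits a $\tfrac{10}{3}$-\WMMS\ assignment, and one can be found with $O(nm\log(nm))$ arithmetic operations.}
\medskip

Our algorithm gives each chore to the agent who finds it cheapest among those who still have room for it. Rules of this kind appear in~\cite{llw,lwx}. What we add is the order in which the chores are visited, together with its analysis. The agents with the most room must be saved for the costly chores, so those chores cannot wait too long. On the other hand, it is efficient to assign a long arithmetic progression of the sorted chores at once, because a single agent who still has room certifies that the whole progression is cheap. We therefore split the sorted chores into progressions, arranged in a binary tree, and advance them in a staggered fashion. Staggered geometric windows are familiar from online load balancing on hierarchical servers~\cite{bfn}, where they also lead to the constant $e$.

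In view of the lower bound, the natural conjecture is that the optimal factor is exactly $e$. We do not prove this for all instances. Our second result shows that the factor $e+\epsilon$ can be reached once a constant number of chores is set aside, however many agents and chores there are.

\medskip
\noindent\textbf{Theorem~\ref{thm:e}} [restated]. \textit{For every $\epsilon\in(0,1]$ there is an integer $K=O(\epsilon^{-11})$ such that, in every instance, all but at most $K$ chores can be assigned with $V_i(A_i)\le(e+\epsilon)\WMMS_i$ for every agent $a_i$.}
\medskip

Two statements about complete assignments follow (Corollary~\ref{cor:complete}). All but a constant number of agents can be guaranteed the factor $e+\epsilon$, while the others receive a factor of at most $e+\epsilon+\tfrac{10}{3}$. Moreover, \emph{every} agent can be guaranteed $e+\epsilon$ if the number of agents with at least half of the largest entitlement exceeds a constant depending on $\epsilon$. Theorem~\ref{thm:lower} shows that $e$ is optimal both for this class of instances and in Theorem~\ref{thm:e}.

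The proof of Theorem~\ref{thm:e} rests on an inequality for dual prices (Lemma~\ref{lem:price}). The idea of capping prices and integrating over a continuum of scales is due to Nguyen, Elbassioni, and Rothe~\cite{ner}, whose rounding then adds a large chore to each agent. We instead let the cap range over all values of an agent's remaining room. This gives the sharp constant and allows us to work with bundles whose large chores are already integral.

\section{Related Work}
For equal entitlements, Huang and Segal-Halevi~\cite{hs} proved that $\tfrac{13}{11}$-\MMS\ assignments exist, and Feige, Sapir, and Tauber~\cite{fst} showed that no factor below $\tfrac{44}{43}$ can be guaranteed. Ma and Wu~\cite{mw} study maximin shares when some chores may be discarded, which is the type of relaxation used in Theorem~\ref{thm:e}.

For unequal entitlements and goods, the best possible guarantee is a $1/n$ fraction of the weighted maximin share~\cite{farhadi}. For chores and two agents, the optimal factor is $\tfrac{1+\sqrt3}{2}$~\cite{wll}, and~\cite{ss} gives factors below $\tfrac{10}{3}$ for up to five agents. Other benchmarks for weighted chores include proportionality up to any chore~\cite{llw} and the AnyPrice share~\cite{fh}. Suksompong~\cite{suk} surveys the area.

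\section{Preliminaries}\label{sec:prelim}
We write $[t]=\{1,\ldots,t\}$, $x^+=\max\{x,0\}$, and $v_i(t)=V_i(\{b_t\})\ge0$. We assume $V_i(M)>0$ for all $i$, since otherwise one agent can take every chore at no cost. The shares depend only on the ratios of the entitlements, so we may assume
\[
1=\w_1\ge\w_2\ge\cdots\ge\w_n .
\]
Put $\w_j=0$ for $j>n$. Let $W_t=\w_1+\cdots+\w_t$, with $W_t=0$ for $t\le0$.

An instance is \emph{sorted} if $v_i(1)\ge\cdots\ge v_i(m)$ for all $i$. Note that both agents and chores are indexed in the opposite direction to~\cite{ss}. The following reduction is standard~\cite{bl,bk}.

\begin{lemma}\label{lem:sort}
Sort each agent's costs separately. This does not change the shares. Every complete or partial assignment for the sorted instance yields one for the original instance that assigns equally many chores and increases nobody's cost. The reduction takes $O(nm\log m)$ time.
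\end{lemma}
\begin{proof}
A share depends only on the agent's multiset of costs. For $t=m,\ldots,1$, let the owner of $b_t$ in the sorted instance, if there is one, pick her cheapest remaining original chore. At least $t$ chores remain, so she pays at most her $t$-th largest cost. After sorting, each agent's list is scanned once.
\end{proof}

From now on, instances are sorted. For $y\ge0$, define
\[
P(y)=\sum_{j:\,\w_j>y}\w_j,\qquad L(y)=\sum_{j}(\w_j-y)^+ .
\]

\begin{definition}
The costs are \emph{normalized} if $\sum_{t:\,v_i(t)>y}v_i(t)\le P(y)$ for all $i$ and all $y\ge0$.
\end{definition}

If we scale each $V_i$ so that $\WMMS_i=\w_i$, then the costs are normalized. Indeed, agent $a_i$ then has a partition whose $j$-th bundle costs her at most $\w_j$, and a chore of cost greater than $y$ can only lie in a bundle with $\w_j>y$.

\begin{lemma}\label{lem:major}
If the costs are normalized, then for all $i$, all $y\ge0$, and all $t\in[m]$,
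\begin{align}
\sum_{g\in[m]}(v_i(g)-y)^+&\le L(y),\label{eq:excess}\\
\sum_{g\le t}v_i(g)&\le W_t.\label{eq:prefix}
\end{align}
\end{lemma}
\begin{proof}
For $y=0$, Inequality~\eqref{eq:excess} is part of the definition. For $y>0$, use the identity $(x-y)^+=\int_y^\infty x\,\mathbf 1[x>z]\,yz^{-2}\,dz$ on both sides. Then \eqref{eq:prefix} follows from $\sum_{g\le t}v_i(g)\le t\w_t+L(\w_t)=W_t$.
\end{proof}

\section{Staggered Greedy Algorithm}\label{sec:greedy}
Throughout this section the costs are sorted and normalized, and
\[
\alpha=\frac{10}{3},\qquad \ell=\frac{\alpha}{\alpha+1}=\frac{10}{13},\qquad Q=\frac94 .
\]
We construct an assignment with $V_i(A_i)\le\alpha\w_i$ for every $i$.

\paragraph{The batches.}
Regard the positive integers as a binary tree in which $k$ has children $2k$ and $2k+1$. Node $k$ has \emph{step} $D_k=2^{\lfloor\log_2k\rfloor}$ and \emph{width} $r_k=1/D_k$. Define increasing thresholds by
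\[
s_2=\tfrac53,\qquad s_3=3,\qquad s_k=Q^{r_k}s_{k-1}\quad(k\ge4).
\]
Each node $k$ will have an integer \emph{origin} $o_k$, possibly negative, which determines its \emph{lane}
\[
\Lambda_k=\{o_k+D_k,\ o_k+2D_k,\ o_k+3D_k,\ldots\}\cap[m].
\]
We start with $o_1=0$, so that $\Lambda_1=[m]$. Given $o_k$, put
\begin{align*}
f_{2k}&=\max\{t\in o_k+D_k\mathbb Z_{\ge0}:\ t\le m,\ W_t\le s_{2k}\}, & o_{2k}&=f_{2k}-D_k,\\
f_{2k+1}&=\max\{t\in f_{2k}+2D_k\mathbb Z_{\ge0}:\ t\le m,\ W_t\le s_{2k+1}\}, & o_{2k+1}&=f_{2k+1}.
\end{align*}
The maxima exist: by induction and the monotonicity of the thresholds, $o_k$ belongs to the first set and $f_{2k}$ to the second. Induction also gives $o_k+D_k\ge1$. The \emph{batch} of node $k$ is the union of two possibly empty progressions,
\[
B_k=\{o_k+D_k,\ o_k+2D_k,\ldots,f_{2k}\}\ \cup\ \{f_{2k}+2D_k,\ f_{2k}+4D_k,\ldots,f_{2k+1}\}.
\]
In words, node $k$ takes its whole lane up to the threshold $s_{2k}$, and then every other element up to the threshold $s_{2k+1}$. The remaining elements form the lanes of its children. The following properties are immediate.
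\begin{enumerate}[({B}1)]
\item $\Lambda_k$ is the disjoint union of $B_k$, $\Lambda_{2k}$, and $\Lambda_{2k+1}$.
\item For $k\ge2$, we have $W_{f_k}\le s_k$, and $W_t>s_k$ for every $t\in\Lambda_k$.
\item For $k\ge2$, the difference $f_k-o_k$ equals $D_k/2$ if $k$ is even and $0$ if $k$ is odd.
\end{enumerate}
Let $k^*$ be the largest $k\ge2$ with $s_k<W_m$, or $1$ if there is none. By (B2), all lanes beyond $k^*$ are empty. Hence $B_1,\ldots,B_{k^*}$ partition $[m]$. Also, $1\in B_1$ because $W_1=1\le s_2$.

\paragraph{The algorithm.}
The \emph{room} of agent $a_i$ is $\alpha\w_i-V_i(A_i)$, where $A_i$ is her current bundle. Round $k$ of Algorithm~\ref{alg:main} assigns the batch $B_k$ greedily, leaving its costliest chore for last.

\begin{algorithm}[t]
\caption{Staggered greedy algorithm}\label{alg:main}
\begin{algorithmic}[1]
\STATE \textbf{Input:} ordered entitlements and sorted, normalized costs
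\STATE Construct $B_1,\ldots,B_{k^*}$ and set $A_i\leftarrow\emptyset$ for all $i$
\FOR{$k=1,\ldots,k^*$}
\FOR{$t\in B_k$ in decreasing order of index}
\STATE Among the agents with $V_i(A_i)+v_i(t)\le\alpha\w_i$, choose one minimizing $v_i(t)$
\STATE $A_i\leftarrow A_i\cup\{b_t\}$
\ENDFOR
\ENDFOR
\RETURN $A_1,\ldots,A_n$
\end{algorithmic}
\end{algorithm}

We must show that some agent always has room for the current chore. Call $\sum_iV_i(A_i)$ the \emph{load}. At any moment, define the \emph{price} of each chore $b_t$, whether or not it has been assigned, by
\[
u(t)=\min\{v_i(t):\ \text{the room of $a_i$ is at least }v_i(t)\},
\]
with $\min\emptyset=\infty$. Prices are non-increasing in $t$, and they never decrease over time. Assigning a chore raises the load by its current price. Finally, put
\[
C(y)=\sum_j(\alpha\w_j-y)^+ .
\]

\begin{lemma}\label{lem:witness}
Let $y\in[0,1]$. If the load is at most $C(y)$, then some agent $a_i$ has room at least $y$. For this agent, $\min\{u(t),y\}\le v_i(t)$ for all $t\in[m]$.
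\end{lemma}
\begin{proof}
Suppose that every room is less than $y$. Then each agent with $\alpha\w_j\ge y$ has cost greater than $\alpha\w_j-y$. Since $a_1$ is such an agent, the load exceeds $C(y)$, a contradiction. For the second claim, either $v_i(t)>y$, or $a_i$ has room for $b_t$ and so $u(t)\le v_i(t)$.
\end{proof}

We next choose the amount of room that is needed in each round. Define
\[
G(y)=\frac{C(y)-L(y)/\alpha}{\alpha-1}.
\]
Set $y_1=1$. For $2\le k\le k^*$, let $y_k$ be the largest $y\in[0,1]$ with $G(y)\ge s_k$. It exists because $G$ is continuous and $G(0)=\tfrac{13}{10}W_n>s_k$. Clearly $y_1\ge y_2\ge\cdots$, and $G(y_k)=s_k$ whenever $y_k<1$. These numbers are used only in the analysis.

\begin{lemma}\label{lem:height}
For $k\le k^*$, every chore in $B_k$ costs at most $y_k$ to every agent. For $2\le k\le k^*$,
\begin{align}
C(y_k)&\ge\tfrac73s_k+\tfrac3{10}L(y_k),\label{eq:C}\\
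L(y_k)&\le(\ell-\ell^2y_k)\,s_k.\label{eq:L}
\end{align}
\end{lemma}
\begin{proof}
Inequality~\eqref{eq:C} restates $G(y_k)\ge s_k$. If $y_k=1$, the other claims hold because $v_i(1)\le W_1=1$ and $L(1)=0$. So let $y=y_k<1$, in which case $G(y)=s_k$.

Summing $\alpha\w_j-y=(\alpha-1)\w_j+(\w_j-y)$ over the agents with $\w_j>y$ gives $C(y)\ge(\alpha-1)P(y)+L(y)$. This inequality can be rearranged into either of the forms
\begin{equation}\label{eq:G}
G(y)\ge\frac{C(y)+P(y)}{\alpha},\qquad G(y)\ge P(y)+\frac{L(y)}{\alpha}.
\end{equation}
Suppose that $v_i(t)>y$. Since the costs are sorted and normalized, $ty\le P(y)$. Also $\alpha W_t-ty\le C(y)$. The first form in~\eqref{eq:G} now gives $W_t\le G(y)=s_k$, so $t\notin B_k$ by (B2).

All entitlements are at most $1$, so $L(y)\le(1-y)P(y)$. By the second form in~\eqref{eq:G}, $L(y)\le(1-y)(s_k-L(y)/\alpha)$. Therefore
\[
\frac{L(y)}{s_k}\le\frac{\alpha(1-y)}{\alpha+1-y}
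=\ell-\frac{\alpha^2y}{(\alpha+1)(\alpha+1-y)}\le\ell-\ell^2y.\qedhere
\]
\end{proof}

We will maintain the following \emph{safety condition}:
\begin{center}
\emph{whenever a chore of $B_k$ is about to be assigned, the load is at most $C(y_k)$.}
\end{center}
By Lemmas~\ref{lem:witness} and~\ref{lem:height}, this condition guarantees that the chore can be assigned, and that its price is at most $y_k$. The next lemma bounds the load. Its first sum records how far the lanes have advanced. Its second sum is the loss incurred when a lane passes from a node to a child.

\begin{lemma}\label{lem:load}
Suppose that a chore of $B_k$ is about to be assigned and that the safety condition held for all earlier assignments. Then the load is at most
\begin{equation}\label{eq:load}
\sum_{j=k+1}^{2k+1}r_js_j+\sum_{j=2}^{k}\bigl(r_jL(y_j)+\tau_jy_j\bigr),
\end{equation}
where $\tau_j=0$ for odd $j$, $\tau_j=\tfrac12$ for even $j<k$, and $\tau_k=\tfrac14$ if $k$ is even.
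\end{lemma}
\begin{proof}
We may assume that some chore has been assigned. For $j\le k$, let $u_j$ be the price function just before the latest assignment made so far in rounds $1,\ldots,j$. This is well defined because $B_1\ne\emptyset$, and $u_1\le\cdots\le u_k$ pointwise. Put
\[
\bar u_j(t)=\min\{u_j(t),y_j\}\quad(t\in[m]),\qquad \bar u_j(t)=y_j\quad(t\le0).
\]
This function is non-increasing. Define $U_j$ on the integers $t\le m$ by $U_j(0)=0$ and $U_j(t)-U_j(t-1)=\bar u_j(t)$.

The moment defining $u_j$ lies in some round $j'\le j$, so the load then was at most $C(y_{j'})\le C(y_j)$. By Lemma~\ref{lem:witness}, $\bar u_j$ is bounded on $[m]$ by the costs of a single agent. Lemma~\ref{lem:major} therefore gives, for all $t\le m$ and $y\ge0$,
\begin{equation}\label{eq:U}
U_j(t)\le W_t,\qquad\sum_{g\in[m]}(\bar u_j(g)-y)^+\le L(y).
\end{equation}
Let $2\le j\le k$, and let $p=\lfloor j/2\rfloor$ be the parent of $j$. We claim that
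\begin{equation}\label{eq:handover}
U_p(t)-U_j(t)\le L(y_j)\qquad\text{for all }t\le m.
\end{equation}
For $t\le0$, the left side is $t(y_p-y_j)\le0$. For $g\in[m]$, the inequalities $u_j\ge u_p$ and $y_j\le y_p$ give $\bar u_p(g)-\bar u_j(g)\le(\bar u_p(g)-y_j)^+$. Thus the case $t>0$ follows from~\eqref{eq:U}.

We now give every $t\in B_j$, for $j\le k$, the \emph{allowance} $(U_j(t)-U_j(t-D))/D$. Here $D=D_j$ in the first progression of $B_j$, and $D=2D_j$ in the second. The allowance is at least $\bar u_j(t)$. If $b_t$ has been assigned, this is at least the price at which it was assigned. The allowances of $B_j$ telescope to
\[
r_{2j}U_j(f_{2j})+r_{2j+1}U_j(f_{2j+1})-r_jU_j(o_j).
\]
Since $U_1(o_1)=0$, their total over $j\le k$ is
\[
\sum_{j=k+1}^{2k+1}r_jU_{\lfloor j/2\rfloor}(f_j)
+\sum_{j=2}^kr_j\bigl(U_{\lfloor j/2\rfloor}(f_j)-U_j(f_j)\bigr)
+\sum_{j=2}^kr_j\bigl(U_j(f_j)-U_j(o_j)\bigr).
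\]
Each term of the first sum is at most $r_js_j$, by~\eqref{eq:U} and (B2). Each term of the second is at most $r_jL(y_j)$, by~\eqref{eq:handover}. By (B3), a term of the third is $0$ for odd $j$ and at most $y_j/2$ for even $j$.

It remains to halve the last term when $k$ is even. The smallest index in $B_k$ is $o_k+D_k$ or $o_k+2D_k$. In either case its allowance is at least $\tfrac12r_k(U_k(f_k)-U_k(o_k))$, because $f_k\le o_k+D_k$. This chore is the last one of round $k$, so it has not been assigned, and we may subtract its allowance.
\end{proof}

To compare~\eqref{eq:load} with~\eqref{eq:C}, we need two facts about the thresholds. Neither depends on the instance. The constant $\tfrac{169}{200}$ below is $1/(2\ell^2)$.

\begin{lemma}\label{lem:numbers}
For every $k\ge3$, we have $r_ks_k\ge\tfrac{169}{200}$ and
\[
T_k:=\sum_{j=k+1}^{2k+1}r_js_j+\ell\Bigl(\frac{169}{200}+\sum_{j=3}^kr_js_j\Bigr)\le2.516\,s_k .
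\]
\end{lemma}
\begin{proof}
Call $\{2^d,\ldots,2^{d+1}-1\}$ level $d$. For $d\ge1$, the last threshold on level $d$ is $3Q^{d-1}$. We have $r_3s_3=\tfrac32$. On level $d\ge2$, the smallest value of $r_ks_k$ is $\tfrac34(9/8)^{d-2}Q^{1/2^d}$. This exceeds $0.91$ for $d=2,3$, and it exceeds $\tfrac34(9/8)^2>0.94$ for $d\ge4$. This proves the first claim.

For $k\ge3$, the widths of the nodes $k+1,\ldots,2k+1$ sum to $1$. Hence $s_{2k+1}=Qs_k$ and $s_{2k}=Q^{1-r_k/2}s_k$. For $k\ge4$ it follows that
\[
T_k-T_{k-1}=r_k\Bigl(\frac{Q+Q^{1-r_k/2}}{2}-1+\ell\Bigr)s_k,\qquad s_k-s_{k-1}=(1-Q^{-r_k})s_k .
\]
So the increments of $T_k-2.516\,s_k$ have the same sign throughout a level, and it suffices to check the last node of every level.

For $d\ge2$, the sum of $r_js_j$ over level $d$ is $3Q^{d-2}\phi_d$, where
\[
\phi_d=2^{-d}\sum_{i=1}^{2^d}Q^{i/2^d}=\frac{Q-1}{2^d\,(1-Q^{-1/2^d})}.
\]
This sequence decreases, since $\phi_{d+1}=\phi_d(1+Q^{-1/2^{d+1}})/2$. At the last node $k$ of level $d\ge1$ we have $T_k/s_k=\phi_{d+1}+\ell z_d$, where $z_1=\tfrac{469}{600}$ and $z_{d+1}=(z_d+\phi_{d+1})/Q$. Rounding upwards at every step gives the following upper bounds.
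\begin{center}
\begin{tabular}{lccccc}
\toprule
$d$ & $1$ & $2$ & $3$ & $4$ & $5$\\
\midrule
$\phi_{d+1}$ & $1.7030$ & $1.6209$ & $1.5809$ & $1.5611$ & $1.5513$\\
$z_d$ & $0.7817$ & $1.1044$ & $1.2113$ & $1.2410$ & $1.2454$\\
$\phi_{d+1}+\ell z_d$ & $2.3044$ & $2.4705$ & $2.5127$ & $2.5158$ & $2.5093$\\
\bottomrule
\end{tabular}
\end{center}
Since $(1.2454+1.5513)/Q<1.2454$, the bounds in the last column hold for every $d\ge5$.
\end{proof}

\begin{lemma}\label{lem:safe}
The safety condition holds throughout Algorithm~\ref{alg:main}. Consequently, for sorted and normalized costs, the algorithm assigns all chores with $V_i(A_i)\le\tfrac{10}{3}\w_i$ for every $i$.
\end{lemma}
\begin{proof}
We use induction over the assignments. By Lemma~\ref{lem:load}, it suffices to show that~\eqref{eq:load} is at most $C(y_k)$.

For $k=1$, the expression equals $(s_2+s_3)/2=\tfrac73=\alpha\w_1-1\le C(1)$.

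For $k=2$, the first sum is $s_3/2+(s_4+s_5)/4<3.55$. By~\eqref{eq:L} and $y_2\le1$,
\[
\tfrac15L(y_2)+\tfrac14y_2\le\tfrac13\ell+\bigl(\tfrac14-\tfrac13\ell^2\bigr)y_2<0.31 .
\]
Hence~\eqref{eq:load} is at most $3.86+\tfrac3{10}L(y_2)$. This is at most $C(y_2)$ by~\eqref{eq:C}, as $\tfrac73s_2>3.88$.

Now let $k\ge3$. We use the term $\tfrac3{10}L(y_k)$ in~\eqref{eq:C} to pay for some of the most recent losses. Write $x_j=\log_Qs_j$. Associate the interval $(x_j-2r_j,x_j]$ with each odd $j\in\{3,\ldots,k\}$. If $k$ is even, also associate $(x_k-r_k,x_k]$ with $k$. These intervals partition $(x_3-1,x_k]$. Let $\omega_j$ be half the length of the part of the interval of $j$ that lies in $(x_k-\tfrac35,x_k]$, and let $\omega_j=0$ for nodes with no interval. Then
\begin{equation}\label{eq:omega}
\sum_j\omega_j=\frac3{10},\qquad
\sum_j\omega_js_j\ge\frac12\int_{x_k-3/5}^{x_k}Q^x\,dx=\frac{1-Q^{-3/5}}{2\ln Q}\,s_k\ge0.2375\,s_k .
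\end{equation}
For $3\le j\le k$, the construction gives $r_j-\omega_j\ge2\tau_jr_j$. By Lemma~\ref{lem:numbers}, this implies $\ell^2(r_j-\omega_j)s_j\ge\tau_j$. Using~\eqref{eq:L} and $L(y_j)\le L(y_k)$, we obtain
\[
r_jL(y_j)+\tau_jy_j\le\omega_jL(y_k)+\ell(r_j-\omega_j)s_j .
\]
For $j=2$, since $r_2s_2=\tfrac56<\tfrac{169}{200}$, Inequality~\eqref{eq:L} gives
\[
r_2L(y_2)+\tfrac12y_2\le\tfrac{169}{200}(\ell-\ell^2y_2)+\tfrac12y_2=\tfrac{169}{200}\,\ell .
\]
Summing these bounds and applying Lemma~\ref{lem:numbers} and~\eqref{eq:omega}, we see that~\eqref{eq:load} is at most
\[
T_k-\ell\sum_j\omega_js_j+\tfrac3{10}L(y_k)
\le(2.516-0.2375\,\ell)s_k+\tfrac3{10}L(y_k).
\]
Since $2.516-0.2375\,\ell<2.33331<\tfrac73$, this is at most $C(y_k)$ by~\eqref{eq:C}.
\end{proof}

\begin{theorem}\label{thm:main}
Every instance admits a $\tfrac{10}{3}$-\WMMS\ assignment.
\end{theorem}
\begin{proof}
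Sort the instance by Lemma~\ref{lem:sort}, scale the costs so that $\WMMS_i=\w_i$, and apply Lemma~\ref{lem:safe}.
\end{proof}

\section{Almost-Linear-Time Implementation}
The proof of Theorem~\ref{thm:main} scales the costs by the shares, which are NP-hard to compute. However, the algorithm only needs normalized costs. A scaling that achieves this can be computed exactly, so we lose nothing in the factor.

\begin{lemma}\label{lem:scale}
For a sorted instance, let
\[
\lambda_i=\max_{t\in[m]}\ \min_{j\in[n]}\ \max\Bigl\{\frac{v_i(t)}{\w_j},\ \frac{v_i(1)+\cdots+v_i(t)}{W_j}\Bigr\}.
\]
Then $\lambda_i\w_i\le\WMMS_i$, the costs $V_i/\lambda_i$ are normalized, and $\lambda_i$ can be computed with $O(m\log(2n))$ operations.
\end{lemma}
\begin{proof}
Put $\lambda=\WMMS_i/\w_i$ and fix a partition whose $j$-th bundle costs $a_i$ at most $\lambda\w_j$. Given $t$, let $j\in[n]$ be the largest index with $\lambda\w_j\ge v_i(t)$. The first $t$ chores lie in the first $j$ bundles, so their total cost is at most $\lambda W_j$. Hence $\lambda_i\le\lambda$.

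Given $y\ge0$, let $t$ be the largest index with $v_i(t)/\lambda_i>y$; if there is none, there is nothing to check. An index $j$ attaining the minimum for this $t$ satisfies $\w_j>y$ and $\sum_{g\le t}v_i(g)/\lambda_i\le W_j\le P(y)$. Thus the scaled costs are normalized.

For fixed $t$, the first ratio is non-decreasing in $j$ and the second is non-increasing. The minimum can therefore be found by binary search.
\end{proof}

\begin{theorem}\label{thm:time}
A $\tfrac{10}{3}$-\WMMS\ assignment can be found with $O(nm\log(nm))$ arithmetic operations, of which $O(\log m)$ are square roots. For rational input, it can be found in polynomial time in the bit model.
\end{theorem}
\begin{proof}
Sort the entitlements and the costs, divide each $V_i$ by $\lambda_i$, and run Algorithm~\ref{alg:main}. By Lemmas~\ref{lem:safe} and~\ref{lem:scale}, agent $a_i$ has original cost at most $\tfrac{10}{3}\lambda_i\w_i\le\tfrac{10}{3}\WMMS_i$.

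Lemma~\ref{lem:numbers} gives $s_k\ge\tfrac{169}{400}k$ for $k\ge3$. Since $W_m\le m$, we have $k^*=O(m)$. The thresholds require one square root per level and one multiplication per node. Walking along the progressions constructs all batches in $O(m)$ steps, and assigning the chores takes $O(nm)$ steps. In the bit model, $s_k^{D_k}$ is a rational number of polynomial length, so $W_t$ and $s_k$ can be compared exactly by raising both to the power $D_k$.
\end{proof}

\section{Asymptotically Tight Analysis}
In this section we reach the factor $e+\epsilon$ after setting aside a constant number of chores. Up to Lemma~\ref{lem:allbutK}, we assume only that the costs are sorted and satisfy~\eqref{eq:prefix}. We first prove an inequality for prices. We then use it to obtain a distribution over bundles for each agent, and finally we sample from these distributions. Treating large items integrally and small items fractionally is a standard device in approximation schemes for packing~\cite{vl}.

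Fix numbers $p_1\ge\cdots\ge p_m\ge0$. For $\mu>0$, let $h(\mu)$ be the largest $y\in[0,e]$ such that
\[
\sum_{g\le t}\min\{y,\ p_g/\mu\}\le W_t\qquad\text{for all }t\in[m].
\]
The function $h$ is non-decreasing, and it equals $e$ for all large $\mu$.

\begin{lemma}\label{lem:price}
$\displaystyle\sum_{i=1}^n\int_0^\infty\bigl(e\w_i-h(\mu)\bigr)^+d\mu\ \ge\ \sum_{g=1}^mp_g$.
\end{lemma}
\begin{proof}
Fix $\mu$ and put $x_g=\min\{h(e\mu),p_g/(e\mu)\}$. This sequence is non-increasing, and its $t$-th prefix sum is at most $W_t$. Hence
\[
\sum_g\bigl(ex_g-h(\mu)\bigr)^+\le\max_{t\ge0}\bigl(eW_t-t\,h(\mu)\bigr)\le\sum_i\bigl(e\w_i-h(\mu)\bigr)^+ .
\]
It therefore suffices to prove that, for every $p>0$,
\[
\int_0^\infty\bigl(\min\{e\,h(e\mu),\ p/\mu\}-h(\mu)\bigr)^+d\mu\ge p .
\]
Choose $\nu>0$ such that $\mu h(\mu)\le p$ for $\mu<\nu$ and $\mu h(\mu)\ge p$ for $\mu>\nu$. The minimum equals $e\,h(e\mu)$ for $\mu<\nu/e$ and $p/\mu$ for $\mu>\nu/e$. Restricting to $(0,\nu)$, we find that the integral is at least
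\[
\int_0^{\nu/e}e\,h(e\mu)\,d\mu+\int_{\nu/e}^{\nu}\frac p\mu\,d\mu-\int_0^\nu h(\mu)\,d\mu=p.\qedhere
\]
\end{proof}

Fix $\delta\in(0,\tfrac15]$. Put $\Gamma=(1+\delta)^2$ and $c_i=\Gamma e\w_i$, and note that $c_i\le4\w_i$. A chore is \emph{large} for $a_i$ if it costs her more than $\delta\w_i$, and \emph{small} otherwise. Let $d_i$ be her number of large chores. Divide $[m]$ into \emph{blocks}, the maximal intervals on which $\lceil\log_{1+\delta}W_t\rceil$ is constant.

A \emph{plan} for $a_i$ consists of a multiset of her large chores and at most one \emph{strip}. A strip is specified by a real density $\rho\ge0$ and an index $H>d_i$ that ends a block. It contains $\rho$ copies of each of $b_{d_i+1},\ldots,b_H$, and its \emph{nominal cost} is
\[
\rho\Bigl((1+\delta)W_H-\sum_{g\le d_i}v_i(g)\Bigr).
\]
We require the cost of the multiset plus the nominal cost of the strip to be at most $c_i$. By~\eqref{eq:prefix}, the nominal cost is at least the true cost of the strip, and
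\begin{equation}\label{eq:rho}
\rho\le\frac{4\w_i}{\delta W_H}.
\end{equation}
Given one plan per agent, let $X(t)$ be the total number of copies of $b_1,\ldots,b_t$ in these plans.

\begin{lemma}\label{lem:plans}
Each agent has a finitely supported distribution over her plans such that $\E[X(t)]\ge t$ for all $t\in[m]$.
\end{lemma}
\begin{proof}
The attainable vectors $\E[X]$ form a compact convex set. If the lemma fails, separation gives $q_1,\ldots,q_m\ge0$ with $\sum_tq_tX(t)<\sum_tq_tt$ for every choice of plans. Let a copy of $b_g$ have \emph{value} $p_g=\sum_{t\ge g}q_t$. Then every choice of plans has total value less than $\sum_gp_g$. We contradict this by finding, for each $a_i$, a plan of value at least $\int_0^\infty(e\w_i-h(\mu))^+d\mu$ and applying Lemma~\ref{lem:price}.

Agent $a_i$ starts with budget $c_i$. The options available to her are all strips, and all large chores that cost at most her remaining budget. The \emph{rate} of an option is its value per unit of cost, where we use the nominal cost for strips. She repeatedly takes an available option of highest rate. If it is a large chore, she takes one copy. If it is a strip, she spends her whole remaining budget on it. She stops when no budget or no option remains.

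Suppose that her remaining budget is $y>0$ and that no available option has rate greater than $\mu/\Gamma$. We claim that $y\le\Gamma h(\mu)$. For $g\le d_i$ we have $\min\{y,\Gamma p_g/\mu\}\le v_i(g)$. For $t>d_i$, let $H$ be the end of the block containing $t$. The bound on the rate of the strip ending at $H$ gives
\[
\sum_{g\le t}\min\{y,\Gamma p_g/\mu\}\le\sum_{g\le d_i}v_i(g)+\frac\Gamma\mu\sum_{d_i<g\le H}p_g\le(1+\delta)W_H\le\Gamma W_t .
\]
For $t\le d_i$, the left side is at most $W_t$ by~\eqref{eq:prefix}. Since $y/\Gamma\le e$, dividing by $\Gamma$ proves the claim.

It follows that, for every $\mu>0$, she spends at least $(c_i-\Gamma h(\mu))^+$ at rates greater than $\mu/\Gamma$. Integrating over the rate, the value of her plan is at least
\[
\int_0^\infty\bigl(c_i-\Gamma h(\mu)\bigr)^+\frac{d\mu}{\Gamma}=\int_0^\infty\bigl(e\w_i-h(\mu)\bigr)^+d\mu.\qedhere
\]
\end{proof}

When we sample the plans, the error must not depend on $m$. Monotonicity gives such a bound.

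\begin{lemma}\label{lem:conc}
Let $Z$ be a finite sum of independent random non-decreasing functions from a finite interval of integers to $[0,R]$, and let $a>0$. With probability at least $1-8R/(\delta^3a)$, we have $Z(t)\ge(1-\delta)\E[Z(t)]-a$ for all $t$.
\end{lemma}
\begin{proof}
For $j\ge0$, put $\theta_j=a(1-\delta/2)^{-j}$, and let $t_j$ be the first point with $\E[Z(t_j)]\ge\theta_j$, if there is one. The variance of $Z(t_j)$ is at most $R\,\E[Z(t_j)]$. By Chebyshev's inequality, the event $Z(t_j)<(1-\delta/2)\E[Z(t_j)]$ has probability at most $4R/(\delta^2\theta_j)$. These bounds sum to at most $8R/(\delta^3a)$. If none of the events occurs and $\theta_j\le\E[Z(t)]<\theta_{j+1}$, then
\[
Z(t)\ge Z(t_j)\ge(1-\delta/2)\theta_j\ge(1-\delta)\E[Z(t)].
\]
If $\E[Z(t)]<a$, the claim is trivial.
\end{proof}

\begin{lemma}\label{lem:round}
Let $K_0=\lceil256\,\delta^{-7}\rceil$ and $K_1=\lceil128(K_0+1)\delta^{-4}\rceil$. Suppose that every chore costs at most $W_{K_0}/K_0$ to every agent. Then each $a_i$ has a multiset of chores of cost at most $(\Gamma e+\delta)\w_i$ such that, for all $t\in[m]$, the multisets together contain at least $(1-2\delta)t-K_1$ copies of $b_1,\ldots,b_t$.
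\end{lemma}
\begin{proof}
Use the distributions of Lemma~\ref{lem:plans}. An agent with no large chore takes the expectation of her plan, which is a fractional bundle of small chores. Every other agent samples a plan independently. Such an agent has $\w_i\le W_{K_0}/(\delta K_0)$.

Consider a block whose last index is $H'>K_0$. For $g>K_0$ in this block, let $Z(g)$ be the number of copies of $b_g$ in the sampled strips. Strips end only at the ends of blocks, so each agent's contribution is non-decreasing in $g$. By~\eqref{eq:rho}, it is at most $4W_{K_0}/(\delta^2K_0W_{H'})$. The sum of $W_{K_0}/W_{H'}$ over all these blocks is at most $1+\sum_{j\ge0}(1+\delta)^{-j}\le2/\delta$. Apply Lemma~\ref{lem:conc} to each block with $a=\delta$. Except with probability $64/(\delta^7K_0)\le\tfrac14$, we have
\[
Z(g)\ge(1-\delta)\E[Z(g)]-\delta\qquad\text{for all }g>K_0 .
\]

Let $Y(t)$ count the other sampled copies of $b_1,\ldots,b_t$, namely those of large chores and those in strips at indices at most $K_0$. Each agent's contribution is non-decreasing in $t$. It is at most $4(K_0+1)/\delta$, since a plan has at most $4/\delta$ large chores and $\rho\le4/\delta$. By Lemma~\ref{lem:conc}, except with probability $\tfrac14$, we have $Y(t)\ge(1-\delta)\E[Y(t)]-K_1$ for all $t$.

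Fix an outcome in which both estimates hold. Adding them to the deterministic contributions gives $X(t)\ge(1-2\delta)t-K_1$ for all $t$.

Finally, let $x_i(t)$ be the number of copies of small chores among $b_1,\ldots,b_t$ that $a_i$ holds. Replace her small chores by the integral multiset with prefix counts $\lceil x_i(t)\rceil$; this is the slot rounding of Shmoys and Tardos~\cite{st}. No prefix count decreases. With $v_i(m+1)=0$, her cost increases by
\[
\sum_{t>d_i}\bigl(v_i(t)-v_i(t+1)\bigr)\bigl(\lceil x_i(t)\rceil-x_i(t)\bigr)\le v_i(d_i+1)\le\delta\w_i.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:allbutK}
For every $\epsilon\in(0,1]$ there is an integer $K=O(\epsilon^{-11})$ with the following property. If the costs are sorted and satisfy~\eqref{eq:prefix}, then all chores $b_t$ with $t>K$ can be assigned with $V_i(A_i)\le(e+\epsilon)\w_i$ for every $i$.
\end{lemma}
\begin{proof}
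Put $\delta=\epsilon/20$, $\gamma=1-2\delta$, and $K=K_0+K_1+1$. We may assume $m>K$. We form an auxiliary instance by deleting the first $K_0$ chores and duplicating a small fraction of the others. For $1\le g\le\lfloor(m-K_0)/\gamma\rfloor$, its $g$-th chore represents $b_{\pi(g)}$, where $\pi(g)=K_0+\lceil\gamma g\rceil$, and has costs $v_i'(g)=\gamma v_i(\pi(g))$. This instance is sorted, and $v_i'(1)\le v_i(K_0)\le W_{K_0}/K_0$. It satisfies~\eqref{eq:prefix} because
\[
\sum_{g\le t}v_i'(g)\le\int_0^{\gamma t}v_i(\lceil x\rceil)\,dx\le W_t .
\]
Apply Lemma~\ref{lem:round}, and replace each auxiliary chore by the chore it represents. The multiset of $a_i$ now costs at most $(\Gamma e+\delta)\w_i/\gamma\le(e+\epsilon)\w_i$. For $K<t\le m$, the number of copies of $b_1,\ldots,b_t$ is at least
\[
\gamma\lfloor(t-K_0)/\gamma\rfloor-K_1\ge t-K .
\]
List all copies in increasing order of index. For $j\le m-K$, the $j$-th copy has index at most $K+j$. We assign $b_{K+j}$ to its owner in place of that copy and drop all further copies. No cost increases.
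\end{proof}

\begin{theorem}\label{thm:e}
For every $\epsilon\in(0,1]$ there is an integer $K=O(\epsilon^{-11})$ such that, in every instance, all but at most $K$ chores can be assigned with $V_i(A_i)\le(e+\epsilon)\WMMS_i$ for every agent $a_i$.
\end{theorem}
\begin{proof}
Scale the costs so that $\WMMS_i=\w_i$, and combine Lemmas~\ref{lem:sort}, \ref{lem:major}, and~\ref{lem:allbutK}.
\end{proof}

\begin{corollary}\label{cor:complete}
For every $\epsilon\in(0,1]$ there are integers $K=O(\epsilon^{-11})$ and $K'=O(\epsilon^{-12})$ such that the following hold.
\begin{enumerate}[(i)]
\item Every instance has a complete assignment with $V_i(A_i)\le(e+\epsilon)\WMMS_i$ for $i>K$, and $V_i(A_i)\le(e+\epsilon+\tfrac{10}{3})\WMMS_i$ for $i\le K$.
\item If at least $K'$ agents have at least half of the largest entitlement, then an $(e+\epsilon)$-\WMMS\ assignment exists.
\end{enumerate}
\end{corollary}
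\begin{proof}
Sort the instance and scale it so that $\WMMS_i=\w_i$.

For (i), apply Lemma~\ref{lem:allbutK}. In the optimal partition of any agent, the unassigned chores occupy at most $K$ bundles. Moving these bundles, in order, to the first positions does not decrease their entitlements. So the unassigned chores have normalized costs with respect to the first $\min\{K,n\}$ agents, and Lemma~\ref{lem:safe} assigns them to these agents.

For (ii), let $J$ be the integer given by Lemma~\ref{lem:allbutK} for $\epsilon/2$, and let $K'=\lceil8J/\epsilon\rceil$. Give the first $J$ chores, one each, to the agents $a_{K'-J+1},\ldots,a_{K'}$. Each of these agents pays at most $1\le2\w_i$. They have the $J$ smallest entitlements among the first $K'$ agents, so the $t$-th prefix sum of the remaining entitlements is at least $(1-\epsilon/8)W_t$ for every $t$. Multiply the costs by $1-\epsilon/8$ and apply Lemma~\ref{lem:allbutK} to the remaining agents. They receive all other chores within a factor of $(e+\epsilon/2)/(1-\epsilon/8)\le e+\epsilon$.
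\end{proof}

The lower bound of $e$ for complete assignments is due to Nguyen, Elbassioni, and Rothe~\cite{ner}. We need it to hold when chores may be discarded and when many agents share the largest entitlement. We include a short proof of this version. Like the constructions in~\cite{lwx,ner}, it uses groups of agents with geometrically decreasing entitlements.

\begin{theorem}\label{thm:lower}
For every $\beta\in[1,e)$ and every integer $K$, there is an instance in which at least $K$ agents have the largest entitlement, and every partial assignment with $V_i(A_i)\le\beta\cdot\WMMS_i$ for all $i$ leaves more than $K$ chores unassigned.
\end{theorem}
\begin{proof}
Let $q$ and $T\ge6$ be large integers. Here we do not scale the largest entitlement to $1$. For $j\in[q]$, group $j$ consists of agents with entitlement $T^{-2j}$. Its total entitlement is $3$ if $j=1$ and $1$ otherwise. For $k\in[q]$, there are $T^{2k+1}$ chores of type $k$, and we give each the value $1/((k+1)T^{2k+1})$. For an agent in group $j$, a chore of type $k\ge j$ costs $ej$ times its value, and a chore of type $k<j$ costs $3T^{-2j}$.

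Fix an agent $a_i$ in group $j$. The chores of types less than $j$ cost her at most $6/T\le1$ in total. For $r\ge j$, the chores of types $j,\ldots,r$ cost her
\[
ej\sum_{k=j}^r\frac1{k+1}\le ej\ln\frac{r+1}{j}\le r+1 .
\]
So, for every $r$, the first $r$ types cost her at most $r+2$, which is the total entitlement of the first $r$ groups. She can therefore place the chores in order of type, putting each chore of type $r$ into a bundle of the first $r$ groups whose cost is still below its entitlement. Such a chore costs her at most $(3/T)T^{-2r}$. Hence $\WMMS_i\le(1+3/T)\w_i$.

Choose $T$ so that $\beta'=\beta(1+3/T)<e$ and $3T^2\ge K$. In a partial assignment with factor $\beta$, an agent in group $j$ receives no chore of type less than $j$, since $\beta'<3$. Thus her bundle has value at most $\beta'\w_i/(ej)$. Writing $\mathcal H=\sum_{j\le q}1/j$, the assigned value is at most $\beta'(\mathcal H+2)/e$, while the total value is at least $\mathcal H-1$. For large $q$, the difference exceeds $K$. Every chore has value less than $1$, so more than $K$ chores are unassigned.
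\end{proof}

\section{Conclusion}
The optimal \WMMS\ factor for chores lies between $e$ and $\tfrac{10}{3}$, and the upper bound is attained in almost linear time. The optimal factor tends to $e$ as the number of chores that may be discarded grows, and also as the number of agents with nearly the largest entitlement grows.

We conjecture that an $e$-\WMMS\ assignment always exists. By Lemma~\ref{lem:allbutK}, the factor $e+\epsilon$ is already available for all but the constantly many costliest chores of a sorted instance. What is missing is a way to round those chores without relying on concentration. It would also be interesting to know how closely $e$ can be approached in almost linear time.

\end{document}
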